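\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{prob}{Problem}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ep}{\epsilon}
\newcommand{\sym}[2]{\langle #1,#2\rangle}
\newcommand{\mL}{\mathsf L}
\newcommand{\mR}{\mathsf R}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}

\title{Lifting endomorphisms of formal modules to the height strata of Lubin--Tate space}
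\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a one-dimensional formal $\OO$-module of height $h$ over $\overline{\FF}_q$. Keating computed how far an endomorphism $\gamma$ of $G$ lifts to a deformation of generic height $h-1$. We compute the length of the lifting locus on the stratum of height at least $g$, for every $g$ and every $\gamma$. It is the number of sublattices of $\OO^h$ of corank at most $h-g$ that are stable under a matrix with the same characteristic polynomial as $\gamma$. We evaluate this number in closed form when the leading term of $\gamma$ is sufficiently general, which covers all $\gamma$ when $h$ is prime. We also determine the endomorphism rings of all truncations of a one-parameter deformation in general position, for every generic height.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

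\subsection{Motivation}
In this paper, we compute how far an endomorphism of a formal module lifts along each height stratum of its deformation space. Gross \cite{Gr86} answered the corresponding question for canonical liftings. Keating \cite{Ke88} answered it for deformations in characteristic $p$ whose height drops by exactly one, and deduced the case of quasi-canonical liftings of height two. These results are the local input to the Gross--Keating formula for intersections of modular correspondences \cite{GK93}.

When the height drops by one, the stratum is a curve and the obstruction to lifting is a single power series. When it drops by $d$, the lifting locus is defined by $d$ power series in $d$ variables, and their orders of vanishing do not determine its length. Our goal is to remove the restriction $d=1$.

\subsection{The lifting problem}
Let $F$ be a non-Archimedean local field of any characteristic, with ring of integers $\OO$, uniformizer $\pi$ and residue field $\FF_q$. Let $v$ be the valuation on $\overline F$ with $v(\pi)=1$, and put $|\cdot|=q^{-v(\cdot)}$ and $k=\overline{\FF}_q$. Fix a one-dimensional formal $\OO$-module $G$ of height $h\ge2$ over $k$. Then $\OO_D=\End(G)$ is the maximal order of a central division algebra $D$ of degree $h$ over $F$. Let $\Pi$ be a uniformizer of $D$, and normalize $v_D(\Pi)=1$.

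Throughout the paper,
\[
h=g+d,\qquad g\ge1,\quad d\ge1.
\]
A deformation $X$ of $G$ over a complete Noetherian local $k$-algebra with residue field $k$ has \emph{height at least $g$} if $T^{q^g}$ divides $[\pi]_X(T)$. These deformations are classified by
\[
A_d=k[[u_g,\dots,u_{h-1}]],
\]
with the coordinates recalled in \S\ref{univ}. For $\gamma\in\OO_D$, let $I_d(\gamma)\subset A_d$ be the smallest ideal modulo which $\gamma$ lifts to an endomorphism of the universal deformation. Put
\[
\ell_d(\gamma)=\dim_k A_d/I_d(\gamma)\in\mathbb Z_{\ge1}\cup\{\infty\}.
\]

\begin{prob}
Determine $\ell_d(\gamma)$ for all $d$ and $\gamma$.
\end{prob}

The case $d=1$ is Keating's theorem \cite{Ke88}. At the other end, Strauch \cite[Theorem 2.6.8]{St08} expressed the number of fixed points of a regular elliptic $\gamma$ on the generic fiber of Lubin--Tate space as an orbital integral. This is the counterpart of the case $d=h-1$. For $h=2$ and odd $q$, Li \cite{Li19a} reproved the results of Gross and Keating on quasi-canonical liftings in the form of an integral. Expansions and estimates for the action of $\OO_D^\times$ on the deformation ring are given in \cite{HG94,Ch96,Ko13}. To our knowledge, the problem has remained open for every $d$ with $1<d<h-1$.

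\subsection{Invariants of endomorphisms}
Let $P_\gamma\in\OO[T]$ be the reduced characteristic polynomial of $\gamma$. It has degree $h$ and is a power of the minimal polynomial. For a square matrix $\delta$, let $P_\delta$ be its characteristic polynomial. We say that $\delta\in\Mat_h(\OO)$ \emph{matches} $\gamma$ if $P_\delta=P_\gamma$. The companion matrix of $P_\gamma$ is an example.

By a \emph{sublattice} of $\OO^h$ we mean a submodule $\Lambda$ of finite index. Its \emph{corank} $\cork(\Lambda)$ is the minimal number of generators of the $\OO$-module $\OO^h/\Lambda$.

Suppose $\gamma\ne0$ and write $v_D(\gamma)/h=m'/h'$ in lowest terms. Let $f$ be the degree over $\FF_q$ of the residue class of $\pi^{-m'}\gamma^{h'}$. We call
\[
\ld(\gamma)=h'f
\]
the \emph{leading degree} of $\gamma$. The integers $h'$ and $f$ divide the ramification index and the residue degree of $F(\gamma)/F$ respectively, so $\ld(\gamma)$ divides $h$.

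The ideal $I_d(\gamma)$ depends only on the coset $\gamma+\OO$. If $\gamma\notin\OO$, we call $\gamma$ \emph{normalized} when it has the largest valuation in this coset. A normalized element has $\ld(\gamma)>1$, since otherwise its leading term could be cancelled by an element of $\OO$.

\subsection{Main results of the paper}
Our first theorem solves the problem without any hypothesis on $\gamma$.

\begin{thm}\label{main}
Let $\gamma\in\OO_D$, and let $\delta\in\Mat_h(\OO)$ be any matrix matching $\gamma$. Then
\[
\ell_d(\gamma)=\#\{\text{sublattices }\Lambda\subset\OO^h:\ \delta\Lambda\subset\Lambda,\ \cork(\Lambda)\le d\}.
\]
This number is finite if and only if $[F(\gamma):F]>d$.
\end{thm}

For example, if $[F(\gamma):F]=h$, then $\ell_d(\gamma)$ is the number of nonzero ideals $I\subset\OO[\gamma]$ such that $\OO[\gamma]/I$ can be generated by $d$ elements over $\OO$. Our second theorem evaluates the count.

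\begin{thm}\label{closed}
Let $0\ne\gamma\in\OO_D$ and $m=v_D(\gamma)$. If $\ld(\gamma)>d$, then
\begin{equation}\label{eq:closed}
\ell_d(\gamma)=\sum_{0=y_0\le y_1\le\dots\le y_d\le m}
q^{\,\min_{0\le j\le d}\left(hy_j+m(d-j)\right)-(y_1+\dots+y_d)},
\end{equation}
where the $y_j$ are integers.
\end{thm}

If $d$ is smaller than every prime factor of $h$, this formula applies to all normalized elements. In particular, it gives $\ell_d(\gamma)$ for all $d$ and all $\gamma\notin\OO$ when $h$ is prime. For $d=1$ it is Keating's formula.

Keating states his theorem as a description of the rings $\End(X\bmod t^n)$ for a deformation $X$ over $k[[t]]$. We also extend it in this form. Let $X$ have parameters $u_g,\dots,u_{h-1}\in tk[[t]]$ with $u_g\neq0$, so that its generic height is $g$. Put $e=\ord_t u_g$ and $\nu=\gcd(g,h)$. We use the following condition.
\begin{itemize}
\item[$(*)$] We have $\ord_t u_i\ge e$ for $g\le i\le h-1$. If $\nu>1$, the residue class of $u_{g+1}/u_g$ does not lie in $\FF_{q^h}$.
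\end{itemize}
This condition is empty for $d=1$. For any $d$, it holds as soon as the tangent vector of $X$ avoids finitely many hyperplanes. Let $K\subset D$ be an unramified extension of $F$ of degree $\nu$. For $m\ge0$, define
\[
N(m)=\sum_{r=0}^{\lfloor m/d\rfloor}q^{\min(gr,\;m-dr)},\qquad
\mathcal R_m=\begin{cases}
\OO+\pi^j\OO_K+\Pi^m\OO_D&\text{if }m=jh+1,\\
\OO+\Pi^m\OO_D&\text{if }m\not\equiv1\bmod h.
\end{cases}
\]

\begin{thm}\label{curve}
Suppose $X$ satisfies $(*)$. For every $n\ge1$ we have $\End(X\bmod t^n)=\mathcal R_m$, where $m\ge0$ is the least integer with $n\le eN(m)$.
\end{thm}

We make no claim about one-parameter deformations that violate $(*)$.

Now we describe the proofs. For Theorem \ref{main}, we show that both sides equal the average of $|\Res(P_\gamma,P_\kappa)|^{-1}$ over $\kappa\in\GL_d(\OO)$ when $\gamma$ is a unit. On the geometric side, we pass to a high Drinfeld level, where the stratum is approximated by $G^d$. This is the method by which Li \cite{Li18} computed intersections of quadratic CM cycles. On the lattice side, we use the orbit-counting argument that is standard for average sizes of kernels; compare \cite{Ro17}.

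For Theorem \ref{closed}, we cut the domain of integration according to the valuations of eigenvalues, so that the resultant has constant absolute value on each piece. This technique and the parabolic reduction formula it requires are linear versions of those in \cite[\S\S4--5]{Li19b}. We solve the resulting recursion by the Wiener--Hopf factorization of lattice paths, as in \cite[Chapter XII]{Fe71}. For Theorem \ref{curve}, we write the obstruction by means of the structure equation of Cartier theory and find its leading term. An obstruction map built from Cartier curves is used for a different purpose in \cite{Ma26}.

Section \ref{strata} fixes coordinates and level structures on the strata. Sections \ref{lattices} and \ref{intersection} treat the two sides of Theorem \ref{main}. Theorem \ref{closed} is proved in Section \ref{reduction}. Section \ref{curves} proves Theorem \ref{curve} and depends only on \S\ref{univ}.

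\section{Height strata}\label{strata}
This section has two parts. The first recalls the universal deformation and the action of $\OO_D^\times$. The second constructs a tower of regular coverings of each stratum. We abbreviate $A=A_d$ and write $\mm_A$ for its maximal ideal. A \emph{$\star$-isomorphism} of deformations is an isomorphism that reduces to the identity of $G$.

\subsection{The universal deformation}\label{univ}
Let $\widetilde A=\OO[u_1,\dots,u_{h-1}]$ and put $u_h=1$. Define $\lambda(T)=\sum_{n\ge0}\lambda_nT^{q^n}$ by
\[
\lambda_0=1,\qquad \pi\lambda_n=\sum_{i=1}^{\min(n,h)}\lambda_{n-i}u_i^{q^{n-i}}\quad(n\ge1).
\]
We use the following standard facts; see \cite[\S21]{Ha78} and \cite[\S\S5, 12, 13]{HG94}. The series $\lambda$ is the logarithm of a formal $\OO$-module over $\widetilde A$. Its reduction modulo $(\pi,u_1,\dots,u_{h-1})$ has height $h$, and we may take it as $G$. Over $\breve\OO[[u_1,\dots,u_{h-1}]]$ it is a universal deformation of $G$, where $\breve\OO$ is the completed maximal unramified extension of $\OO$. A $\star$-isomorphism is unique if it exists. Finally, we may take $\Pi(T)=T^q$, so that $\Pi^h=\pi$, and every $\gamma\in\OO_D$ has a unique expansion
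\begin{equation}\label{expansion}
\gamma=\sum_{n\ge0}[a_n]\Pi^n,\qquad a_n\in\FF_{q^h},\qquad [a](T)=aT.
\end{equation}

The recursion says that $\pi\lambda(T)=\pi T+\sum_i\lambda(u_iT^{q^i})$. Since $\pi^n\lambda_n\in\widetilde A$ and $q^n-1\ge n$, the series $\pi^{-1}\lambda(\pi T)$ has coefficients in $\widetilde A$. So does its inverse $\pi^{-1}\lambda^{-1}(\pi T)$, and therefore $\lambda^{-1}(\pi T)\equiv0\bmod\pi$. It follows that in characteristic $p$ the height is at least $g$ exactly when $u_1=\dots=u_{g-1}=0$, and that the universal deformation $X$ over $A$ satisfies
\begin{equation}\label{piseries}
[\pi]_X(T)=u_gT^{q^g}+_X\dots+_X u_{h-1}T^{q^{h-1}}+_X T^{q^h}.
\end{equation}

Let $\gamma\in\OO_D^\times$, viewed as a power series over $k\subset A$. Transporting the module structure of $X$ through $\gamma$ gives a deformation $\gamma X\gamma^{-1}$ of height at least $g$. It is classified by an automorphism $\gamma^*$ of $A$, and there is a $\star$-isomorphism
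\begin{equation}\label{psi}
\psi:\gamma X\gamma^{-1}\longrightarrow X\otimes_{A,\gamma^*}A,\qquad \psi(T)\equiv T\bmod\mm_A.
\end{equation}
After any base change, $\gamma$ lifts to $X$ if and only if $\gamma X\gamma^{-1}$ is $\star$-isomorphic to $X$. Hence
\begin{equation}\label{fixed}
I_d(\gamma)=(\gamma^*a-a:\ a\in A).
\end{equation}
If $\gamma$ is not a unit, then $1+\gamma$ is a unit and $I_d(\gamma)=I_d(1+\gamma)$.

\subsection{Level structures}
For $n\ge1$, a level $n$ structure on a deformation is an $\OO$-linear map $\phi$ from $(\pi^{-n}\OO/\OO)^h$ to its module of points such that $\prod_{\pi a=0}(T-\phi(a))$ divides $[\pi](T)$. By Drinfeld \cite[Proposition 4.3]{Dr74}, deformations with a level $n$ structure are classified by a regular local ring $\widetilde B_n$ which is finite over $\breve\OO[[u_1,\dots,u_{h-1}]]$. Moreover, the images $z_1,\dots,z_h$ of the standard basis under $\phi$ form a regular system of parameters. Put
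\[
B_n=\widetilde B_n/(z_{d+1},\dots,z_h).
\]
Over $B_n$, the map $\phi$ vanishes on $q^g$ elements killed by $\pi$. So $T^{q^g}$ divides $[\pi](T)$. In particular $\pi=0$ in $B_n$, and
\[
B_n=k[[z_1,\dots,z_d]]
\]
is a finite $A$-algebra. It is free over $A$, because both rings are regular of dimension $d$ \cite[Theorem 23.1]{Mat86}. Let $\nn$ be its maximal ideal.

The group $\Gamma_n=\GL_d(\OO/\pi^n)$ acts on $B_n$ over $A$ by
\[
\kappa^*z_i=[\kappa_{i1}]_X(z_1)+_X\dots+_X[\kappa_{id}]_X(z_d).
\]
For $\gamma\in\OO_D^\times$, transporting the level structure through $\gamma$ extends $\gamma^*$ to $B_n$, with
\begin{equation}\label{gammaz}
\gamma^*z_i=\psi(\gamma(z_i)).
\end{equation}

\begin{lem}\label{tower}
Let $\Omega$ be an algebraic closure of the fraction field of $A$.
\begin{enumerate}
\item We have $\mm_AB_n\subset\nn^{2^{n-1}}$.
\item The group $\Gamma_n$ acts simply transitively on the set of $A$-algebra maps $B_n\to\Omega$.
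\end{enumerate}
\end{lem}

\begin{proof}
Restriction of level structures gives an $A$-algebra map $B_n\to B_{n+1}$ sending $z_i$ to $[\pi]_X(z_i)$. This element lies in the square of the maximal ideal by \eqref{piseries}. Statement (1) follows by induction.

For (2), note that the $z_i$ generate $B_n$ as an $A$-algebra by Nakayama's lemma. So a map $\sigma:B_n\to\Omega$ is determined by the points $\sigma(z_i)$ of the finite flat group scheme $X[\pi^n]$. Since $u_g\ne0$ in $\Omega$, the connected part of $X[\pi]_\Omega$ has order $q^g$. Hence $X[\pi](\Omega)$ has order $q^d$, and $X[\pi^n](\Omega)$ is free of rank $d$ over $\OO/\pi^n$.

The Weierstrass polynomial of $[\pi]_X$ equals $\prod_{\pi a=0}(T-\phi(a))$. Thus the points $[\pi^{n-1}]\sigma(z_i)$ generate $X[\pi](\Omega)$, which means that $\sigma(z_1),\dots,\sigma(z_d)$ is a basis of $X[\pi^n](\Omega)$. Any two bases differ by a unique element of $\Gamma_n$.
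\end{proof}

\section{Resultants and lattice counting}\label{lattices}
In this section we write the right-hand side of Theorem \ref{main} as an integral. For $\delta\in\Mat_h(\OO)$ and $a\ge0$, let $s_a(\delta)$ be the number of $\delta$-stable sublattices of $\OO^h$ of corank at most $a$. Put
\[
\ep_a=\prod_{i=1}^a(1-q^{-i}),\qquad \beta_a=\frac{q^{-a}}{\ep_a}.
\]
Then $\beta_0=1$ and $\beta_0+\dots+\beta_a=\ep_a^{-1}$. The Haar measures $d\kappa$ on $\GL_a(\OO)$ and $dx$ on $\Mat_a(\OO)$ both have total mass one. Infinite values are allowed in this section, and $|0|^{-1}=\infty$.

\begin{prop}\label{count}
If $\delta\in\GL_h(\OO)$, then
\begin{equation}\label{mult}
\int_{\GL_a(\OO)}|\Res(P_\delta,P_\kappa)|^{-1}\,d\kappa=s_a(\delta).
\end{equation}
For every $\delta\in\Mat_h(\OO)$, we have
\begin{equation}\label{add}
\frac1{\ep_a}\int_{\Mat_a(\OO)}|\Res(P_\delta,P_x)|^{-1}\,dx=\sum_{c=0}^a s_c(\delta)\,\beta_{a-c}.
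\end{equation}
\end{prop}

\begin{proof}
Put $Q=(F/\OO)^a$ and $H=\Hom(\OO^h,Q)=\Mat_{a\times h}(\OO)\otimes F/\OO$. For $x\in\Mat_a(\OO)$, the operator $\varphi\mapsto\varphi\delta-x\varphi$ on $\Mat_{a\times h}(\OO)$ has determinant $\pm\Res(P_\delta,P_x)$. By the theory of elementary divisors,
\[
|\Res(P_\delta,P_x)|^{-1}=\#\{\varphi\in H:\ x\varphi=\varphi\delta\}.
\]
The set $H$ is countable, so we may exchange the integral with the sum over $\varphi$. The kernels of the elements of $H$ are exactly the sublattices of corank at most $a$. Fix such a sublattice $\Lambda$, and let $H_\Lambda$ be the finite set of $\varphi$ with kernel $\Lambda$. We compute the contribution of $H_\Lambda$ to each integral.

Two surjections from $\OO^a$ onto the same finite module differ by an automorphism of $\OO^a$. By duality, $\GL_a(\OO)$ acts transitively on $H_\Lambda$. Suppose $\delta$ is invertible and $\varphi\in H_\Lambda$. Then $\varphi\delta$ has kernel $\delta^{-1}\Lambda$. So the equation $\kappa\varphi=\varphi\delta$ has a solution $\kappa\in\GL_a(\OO)$ exactly when $\Lambda$ is $\delta$-stable, and in that case the solutions have volume $1/\#H_\Lambda$. Each stable $\Lambda$ therefore contributes $1$. This proves \eqref{mult}.

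Since $Q$ is an injective $\OO$-module, the map $x\mapsto x\varphi$ is a surjection from $\Mat_a(\OO)=\End(Q)$ onto $\Hom(\OO^h/\Lambda,Q)$. The element $\varphi\delta$ lies in this group exactly when $\Lambda$ is $\delta$-stable. So a stable $\Lambda$ of corank $c$ contributes
\[
\frac{\#H_\Lambda}{\#\Hom(\OO^h/\Lambda,Q)}=\prod_{i=0}^{c-1}(1-q^{i-a})=\frac{\ep_a}{\ep_{a-c}}
\]
to the integral in \eqref{add}. Here we used that injectivity can be tested on the socle $\FF_q^c$ of $\OO^h/\Lambda$, and that the restriction to the socle is uniformly distributed. Writing $\ep_{a-c}^{-1}=\sum_{c'=c}^a\beta_{a-c'}$ and summing over $\Lambda$ gives \eqref{add}.
\end{proof}

\section{The intersection formula}\label{intersection}
The goal of this section is to show that for $\gamma\in\OO_D^\times$ we have
\begin{equation}\label{integral}
\ell_d(\gamma)=\int_{\GL_d(\OO)}|\Res(P_\gamma,P_\kappa)|^{-1}\,d\kappa.
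\end{equation}
We first express $\ell_d(\gamma)$ as an average of lengths at level $n$. Then we let $n$ grow.

\subsection{Passing to level $n$}
For $\kappa\in\GL_d(\OO)$, put
\[
J_n(\kappa)=(\gamma^*z_i-\kappa^*z_i:\ 1\le i\le d)\subset B_n,\qquad j_n(\kappa)=\dim_kB_n/J_n(\kappa).
\]
These depend only on the image of $\kappa$ in $\Gamma_n$.

\begin{prop}\label{average}
For every $n\ge1$ we have $\ell_d(\gamma)=\int_{\GL_d(\OO)}j_n(\kappa)\,d\kappa$.
\end{prop}

\begin{proof}
Write $B=B_n$, let $r$ be its rank over $A$, and put $C=B\otimes_AB$. This is a local ring, free of rank $r$ over the first factor $B$. So it is Cohen--Macaulay of dimension $d$. Let $\mathfrak a\subset C$ be generated by the $d$ elements $1\otimes z_i-\gamma^*z_i\otimes1$. In $B\widehat\otimes_kB$, these elements generate the kernel of $b\otimes b'\mapsto b\,\gamma^*b'$. By \eqref{fixed}, it follows that
\begin{equation}\label{Ca}
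C/\mathfrak a\cong B/I_d(\gamma)B,\qquad \dim_kC/\mathfrak a=r\,\ell_d(\gamma).
\end{equation}

By flatness, the minimal primes of $C$ are the primes of its generic fiber over $B$. By Lemma \ref{tower}(2), they are the kernels $\mathfrak p_\kappa$ of the maps $b\otimes b'\mapsto b\,\kappa^*b'$ for $\kappa\in\Gamma_n$, and these kernels are distinct. We have $C/\mathfrak p_\kappa\cong B$, and the image of $\mathfrak a$ in this quotient is $J_n(\kappa)$. The action of $\Gamma_n$ on the second factor permutes the $\mathfrak p_\kappa$ transitively. So the local rings $C_{\mathfrak p_\kappa}$ all have the same length, which must be $r/\#\Gamma_n$.

The ideal $\mathfrak a$ has finite colength if and only if every $J_n(\kappa)$ does. If this fails, both sides of the proposition are infinite. Otherwise $\mathfrak a$ and the $J_n(\kappa)$ are parameter ideals in Cohen--Macaulay rings, so their colengths equal their multiplicities \cite[Theorem 17.11]{Mat86}. The associativity formula for multiplicities \cite[Theorem 14.7]{Mat86} gives
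\[
\dim_kC/\mathfrak a=\frac r{\#\Gamma_n}\sum_{\kappa\in\Gamma_n}j_n(\kappa).
\]
Comparison with \eqref{Ca} finishes the proof.
\end{proof}

\subsection{Comparison with an isogeny}
We use the coordinates $z_i$ to identify each $B_n$ with the coordinate ring of $G^d$. Let $J(\kappa)$ be the ideal defining the kernel of the endomorphism $\gamma-\kappa\in\Mat_d(\OO_D)$ of $G^d$, and let $j(\kappa)$ be its colength.

\begin{lem}\label{compare}
We have $j(\kappa)=|\Res(P_\gamma,P_\kappa)|^{-1}$. Moreover, with $M=2^{n-1}$,
\[
\min(j_n(\kappa),M)=\min(j(\kappa),M).
\]
\end{lem}

\begin{proof}
Any matrix over $\OO_D$ can be made diagonal by multiplying it on both sides by invertible matrices. The kernel of $\Pi^i$ on $G$ has order $q^i=|\Nrd\Pi^i|^{-1}$. Hence $j(\kappa)=|\Nrd(\gamma-\kappa)|^{-1}$. Over $\overline F$, the reduced norm of $\gamma\otimes1-1\otimes\kappa$ is the product of the differences of the roots of $P_\gamma$ and $P_\kappa$. This proves the first claim.

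Modulo $\mm_A$, the module $X$ becomes $G$. By \eqref{psi} and \eqref{gammaz}, we also have $\gamma^*z_i\equiv\gamma(z_i)$ modulo $\mm_AB_n$. So $J_n(\kappa)$ and $J(\kappa)$ agree modulo $\mm_AB_n$, and Lemma \ref{tower}(1) gives
\[
J_n(\kappa)+\nn^M=J(\kappa)+\nn^M.
\]
Suppose one of the two ideals, say $J'$, has colength less than $M$, and call the other one $J''$. Then $\nn^{M-1}\subset J'$. So $J''\subset J'\subset J''+\nn J'$, and $J'=J''$ by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of \eqref{integral} and Theorem \ref{main}]
Replacing $(\gamma,\delta)$ by $(1+\gamma,1+\delta)$ changes neither side of the theorem. So we may assume that $\gamma$ is a unit, and then $\delta\in\GL_h(\OO)$. By \eqref{mult}, the integral in \eqref{integral} equals $s_d(\delta)$ for every matching $\delta$.

Suppose $[F(\gamma):F]>d$. Then $P_\gamma$ has no root in common with a polynomial of degree $d$ over $F$. So $j$ is a finite continuous function on a compact group, and it is bounded. Lemma \ref{compare} shows that $j_n=j$ for large $n$. Now Proposition \ref{average} gives \eqref{integral}, with both sides finite.

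Suppose $c=[F(\gamma):F]\le d$. To evaluate the integral, choose a block diagonal $\delta$ whose blocks are companion matrices of the minimal polynomial of $\gamma$. The sublattices $\pi^i\OO^c\oplus\OO^{h-c}$ for $i\ge1$ are stable of corank $c$, so the integral is infinite. By Proposition \ref{average} and Lemma \ref{compare},
\[
\ell_d(\gamma)\ge\int_{\GL_d(\OO)}\min(j(\kappa),2^{n-1})\,d\kappa
\]
for all $n$. By monotone convergence, $\ell_d(\gamma)$ is infinite as well.
\end{proof}

\section{Parabolic reduction and the closed formula}\label{reduction}
In this section we prove Theorem \ref{closed} by computing the integral in \eqref{add}. We fix $\gamma$ with $\ld(\gamma)>d$ and put $m=v_D(\gamma)$ and $\mu=m/h$. All roots of $P_\gamma$ have valuation $\mu$. The section has three parts. We first divide the space of matrices into pieces on which the integrand is constant. We then express the volumes of the pieces by lattice paths. Finally, we sum over the pieces.

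\subsection{The reduction formula}
We discard the matrices of determinant zero, which form a null set. Call a square matrix over $\OO$ \emph{low} if all its eigenvalues have valuation at most $\mu$, and \emph{high} if they all have valuation greater than $\mu$. We say that a matrix has \emph{type} $(a,n;b,n')$ if it has $a$ eigenvalues of valuation at most $\mu$, whose valuations add up to $n$, and $b$ other eigenvalues, whose valuations add up to $n'$. The corresponding factorization of its characteristic polynomial is defined over $\OO$, so $n$ and $n'$ are integers. The type is locally constant.

\begin{lem}\label{gap}
If $x$ has type $(a,n;b,n')$ with $a+b\le d$, then $|\Res(P_\gamma,P_x)|^{-1}=q^{hn+mb}$.
\end{lem}

\begin{proof}
Let $\alpha$ be a root of $P_\gamma$ and $\xi$ an eigenvalue of $x$. It suffices to show that $v(\alpha-\xi)=\min(\mu,v(\xi))$. If not, then $v(\xi/\alpha-1)>0$. Let $m',h',f$ be as in the definition of $\ld(\gamma)$. Since $v(\xi)=m'/h'$, the ramification index of $F(\xi)/F$ is at least $h'$. Since $\pi^{-m'}\xi^{h'}$ and $\pi^{-m'}\alpha^{h'}$ have the same residue class, the residue degree is at least $f$. Thus $[F(\xi):F]\ge\ld(\gamma)>d$, which is impossible for an eigenvalue of $x$.
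\end{proof}

Define
\[
V(a,n)=\ep_a^{-1}\Vol\{x\in\Mat_a(\OO):\ v(\det x)=n\}.
\]
Define $V^-(a,n)$ and $V^+(a,n)$ in the same way, using only low and only high matrices respectively. For $a=0$, all three equal $1$ if $n=0$ and vanish otherwise.

\begin{prop}\label{parabolic}
The matrices of type $(a,n;b,n')$ in $\Mat_{a+b}(\OO)$ have volume
\[
\ep_{a+b}\,q^{-bn}\,V^-(a,n)\,V^+(b,n').
\]
\end{prop}

\begin{proof}
For such a matrix $x$, let $W_x\subset\OO^{a+b}$ be the unique $x$-stable direct summand of rank $b$ on which $x$ is high. The map $x\mapsto W_x\bmod\pi$ is equivariant for $\GL_{a+b}(\OO)$. Its target is a Grassmannian over $\FF_q$ with $q^{ab}\ep_{a+b}/(\ep_a\ep_b)$ points, and all fibers have the same volume.

If $W_x$ reduces to $\FF_q^b\oplus0$, then it is the graph of a unique $z\in\pi\Mat_{a\times b}(\OO)$. So the elements of this fiber are uniquely written as
\[
x=\begin{pmatrix}1&0\\z&1\end{pmatrix}
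\begin{pmatrix}x^+&x'\\0&x^-\end{pmatrix}
\begin{pmatrix}1&0\\z&1\end{pmatrix}^{-1}.
\]
Here $x'\in\Mat_{b\times a}(\OO)$ is arbitrary, $x^+$ is high with $v(\det x^+)=n'$, and $x^-$ is low with $v(\det x^-)=n$. After we undo the conjugation, the lower left block of $dx$ is $dz\,x^+-x^-dz$. The other blocks are $dx^+$, $dx'$ and $dx^-$, up to terms linear in $dz$. So the Jacobian determinant has absolute value
\[
|\Res(P_{x^+},P_{x^-})|=|\det x^-|^b=q^{-bn}.
\]
The fiber therefore has volume $q^{-ab}q^{-bn}\ep_aV^-(a,n)\,\ep_bV^+(b,n')$. Multiplying by the number of fibers gives the result.
\end{proof}

Summing over types, we obtain
\begin{equation}\label{factor}
V(c,l)=\sum_{a+b=c}\ \sum_{n+n'=l}q^{-bn}\,V^-(a,n)\,V^+(b,n').
\end{equation}

\subsection{Lattice paths}
A \emph{path} of length $a$ and height $n$ is a sequence of integers $y=(0=y_0\le y_1\le\dots\le y_a=n)$. Put $|y|=y_1+\dots+y_a$. Call $y$ \emph{low} if $y_j-\mu j\ge y_a-\mu a$ for all $j$, and \emph{high} if $y_j>\mu j$ for all $j\ge1$.

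Every path is, in exactly one way, a low path $y^-$ followed by a translate of a high path $y^+$. Indeed, it must be cut at the last index where $y_j-\mu j$ is minimal. If $y^-$ has length $a$ and height $n$, and $y^+$ has length $b$ and height $n'$, we say that $y$ has type $(a,n;b,n')$. In this case
\begin{equation}\label{cut}
|y|=|y^-|+|y^+|+bn,\qquad
E(y):=\min_{0\le j\le a+b}\bigl(hy_j+m(a+b-j)\bigr)=hn+mb.
\end{equation}

\begin{lem}\label{paths}
The numbers $V(a,n)$, $V^-(a,n)$ and $V^+(a,n)$ are the sums of $q^{-|y|}$ over all paths, low paths and high paths of length $a$ and height $n$, respectively.
\end{lem}

\begin{proof}
Denote the three sums by $U$, $U^-$ and $U^+$. The matrices whose image is a given sublattice of $\OO^a$ of index $q^n$ have volume $q^{-an}\ep_a$. There are $q^{\sum_i(i-1)n_i}$ sublattices whose Hermite normal form has diagonal $(\pi^{n_1},\dots,\pi^{n_a})$. With $y_j=n_1+\dots+n_j$, we have $an-\sum_i(i-1)n_i=|y|$. Thus $V=U$.

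By \eqref{cut}, the identity \eqref{factor} also holds for $U$, $U^-$ and $U^+$. Let $c\ge1$, and assume that $V^\pm(a,\cdot)=U^\pm(a,\cdot)$ for $a<c$. Comparing the two identities gives
\[
V^-(c,l)+V^+(c,l)=U^-(c,l)+U^+(c,l).
\]
The terms $V^-$ and $U^-$ vanish for $l>\mu c$, and the terms $V^+$ and $U^+$ vanish for $l\le\mu c$. Hence $V^\pm(c,l)=U^\pm(c,l)$, and the lemma follows by induction.
\end{proof}

\subsection{Computation of the length}
\begin{proof}[Proof of Theorem \ref{closed}]
Let $c\le d$. Combining Lemma \ref{gap}, Proposition \ref{parabolic}, Lemma \ref{paths} and \eqref{cut}, we find
\begin{equation}\label{allpaths}
\frac1{\ep_c}\int_{\Mat_c(\OO)}|\Res(P_\gamma,P_x)|^{-1}\,dx=\sum_{y\text{ of length }c}q^{E(y)-|y|}.
\end{equation}
Let $T_a$ be the sum of $q^{E(y)-|y|}$ over the paths of length $a$ and height at most $m$. The right-hand side of \eqref{eq:closed} is $T_d$.

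For a path $y$ of length $c$, let $a$ be the last index with $y_a\le m$, and put $y'=(y_0,\dots,y_a)$. For $j>a$ we have $hy_j>mc$, while the term $j=0$ in the definition of $E(y)$ equals $mc$. So the minimum is attained at some $j\le a$, and $E(y)=E(y')+m(c-a)$. The paths with a given $y'$ therefore contribute
\[
q^{E(y')-|y'|}\sum_{m<y_{a+1}\le\dots\le y_c}q^{-\sum_{j>a}(y_j-m)}=q^{E(y')-|y'|}\,\beta_{c-a}.
\]
Thus \eqref{allpaths} equals $\sum_{a=0}^cT_a\beta_{c-a}$. By \eqref{add}, it also equals $\sum_{a=0}^cs_a(\delta)\beta_{c-a}$ for any $\delta$ matching $\gamma$. Since $\beta_0=1$, induction on $c$ gives $s_c(\delta)=T_c$ for all $c\le d$. Theorem \ref{main} now gives $\ell_d(\gamma)=T_d$.
\end{proof}

\begin{exa}
The first case with $1<d<h-1$ is $h=4$, $d=2$. If $v_D(\gamma)=3$, then $\ld(\gamma)=4$, and the ten terms of \eqref{eq:closed} add up to $\ell_2(\gamma)=q^3+4q^2+2q+3$.
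\end{exa}

\begin{exa}
Let $F=\mathbb Q_p$, and let $\zeta\in\OO_D^\times$ have order $p^s>1$. Put $c=p^{s-1}(p-1)$ and $m=h/c$. Then $v_D(\zeta-1)=m$ and $\ld(\zeta-1)=c$. The length $\ell_d(\zeta)$ is finite exactly when $d<c$. In this range $md<h$, so a path with $i$ nonzero entries has $E(y)=mi$. Summing over these paths gives a Gaussian binomial coefficient, and
\[
\ell_d(\zeta)=\sum_{i=0}^d\binom{m-1+i}{i}_{\!p}.
\]
\end{exa}

\section{Computation of endomorphism rings}\label{curves}
In this section we prove Theorem \ref{curve}. We first give a linear criterion for lifting. We then expand the obstruction into monomials and find those of least order. The last subsection checks that these monomials do not cancel.

\subsection{A criterion for lifting}
Let $S$ be an Artinian local $k$-algebra with maximal ideal $\mm$ and residue field $k$. Let $X$ be the deformation with parameters $u_g,\dots,u_{h-1}\in\mm$, and recall that $u_h=1$. For an ideal $J\subset S$, let $\mathcal C(J)$ be the set of power series in $T$ with coefficients in $J$ and no constant term. It is an $\OO$-module under the operations of $X$. \emph{From now on, sums and multiples of such series are taken in this module.} If $J^2=0$, the addition on $\mathcal C(J)$ is the usual one. Define an $\OO$-linear map
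\[
\Phi:\mathcal C(S)\longrightarrow\mathcal C(S),\qquad \Phi(c)=\pi\cdot c-\sum_{i=g}^hc(u_iT^{q^i}).
\]
By \eqref{piseries}, every endomorphism $c$ of $X$ satisfies $\Phi(c)=0$.

\begin{lem}\label{criterion}
\leavevmode
\begin{enumerate}
\item If $J\subset\mm$ and $\mm J=0$, then $\Phi(c)=-c(T^{q^h})$ for $c\in\mathcal C(J)$.
\item The map $\Phi$ is injective on $\mathcal C(\mm)$.
\item Let $c\in\mathcal C(S)$ reduce to $\gamma\in\OO_D$. Then $\gamma$ lifts to $X$ if and only if $\Phi(c)\in\Phi(\mathcal C(\mm))$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), we have $\pi\cdot c=0$ because $J^2=0$, and $c(u_iT^{q^i})=0$ for $i<h$ because $\mm J=0$. Statement (2) follows from (1) by induction on the length of $S$.

For (3), we must show that $\gamma$ lifts whenever some $c$ reducing to $\gamma$ has $\Phi(c)=0$. After adding $T$ to $c$ if necessary, we may assume that $\gamma$ is a unit. Let $a_0\in k^\times$ be its linear coefficient. We use induction on the length of $S$. Choose a nonzero ideal $J\subset\mm$ with $\mm J=0$, so that $\gamma$ lifts modulo $J$.

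By universality, there are a deformation $X'$ with parameters $u_i'$ and an isomorphism $c':X'\to X$ reducing to $\gamma$. Since $\gamma$ lifts modulo $J$, the deformations $X'$ and $X$ are $\star$-isomorphic modulo $J$. So $\eta_i=u_i'-u_i$ lies in $J$. Then $c'$ is an endomorphism of $X$ modulo $J$, and (2) gives $c'=c+\varepsilon$ with $\varepsilon\in\mathcal C(J)$. Applying \eqref{piseries} to $X'$ and using $\mm J=0$, we get
\[
\Phi(c')=\sum_{i=g}^{h-1}\bigl(c'(u_i'T^{q^i})-c'(u_iT^{q^i})\bigr)=\sum_{i=g}^{h-1}a_0\eta_iT^{q^i}.
\]
On the other hand, $\Phi(c')=\Phi(\varepsilon)=-\varepsilon(T^{q^h})$. Comparing degrees shows that all $\eta_i$ vanish. Thus $X'=X$, and $c'$ is a lift of $\gamma$.
\end{proof}

\subsection{Expansion of the obstruction}
Let $X$ be a deformation over $k[[t]]$ satisfying $(*)$. Fix $m\ge0$ and take
\[
S=k[[t]]/(t^{eN(m)+1}),\qquad J=(t^{eN(m)}).
\]
For $n\ge-d$ and $b\in k[[t]]$, the \emph{symbol} $\sym nb$ stands for $bT^{q^{n+h}}\in\mathcal C(S)$. We call $n$ its \emph{position} and $\ord_t(b)/e$ its \emph{weight}. A symbol is \emph{terminal} if $n<0$. For $n\ge0$, define the \emph{moves}
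\begin{align*}
\mL_s\sym nb&=\sym{n-s}{u_{h-s}b^{q^{h-s}}}&&(0\le s\le d),\\
\mR_s\sym nb&=-\sym{n-s}{u_{h-s}^{q^n}b}&&(1\le s\le d).
\end{align*}
By \eqref{piseries} and the definition of $\Phi$, we have
\begin{align}
\Phi(bT^{q^n})&=-\sym nb+\sum_{s=0}^d\mL_s\sym nb+\sum_{s=1}^d\mR_s\sym nb&&(n\ge0),\label{moves}\\
\pi\cdot\sym nb&=\sum_{s=0}^d\mL_s\sym{n+h}b&&(n\ge-d).\label{pimove}
\end{align}

We use \eqref{moves} in two ways. If $b\in\FF_{q^h}$, the first term cancels $\mL_0\sym nb$. Then $\Phi(bT^{q^n})$ is the sum of the results of all moves with $s\ge1$. If $t\mid b$, then $\sym nb$ is congruent modulo $\Phi(\mathcal C(\mm))$ to the sum of the results of all moves. Each move that occurs here strictly increases $\ord_t b$, and $t$ is nilpotent in $S$. So repeated substitution expresses $\Phi(aT^{q^n})$, for $a\in\FF_{q^h}$, as a finite signed sum of terminal symbols modulo $\Phi(\mathcal C(\mm))$. We call this sum the \emph{expansion}.

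Put $\rho=\lfloor m/d\rfloor+1$, and define
\begin{equation}\label{weights}
w_0=0,\qquad w_{r+1}=\min\bigl(1+q^gw_r,\ w_r+q^{m-rd}\bigr)\quad(0\le r<\rho).
\end{equation}

\begin{lem}\label{optimal}
In \eqref{weights}, the first entry is strictly smaller if $rh<m$, the two entries are equal if $rh=m$, and the second is strictly smaller if $rh>m$. Moreover, $w_\rho=N(m)$.
\end{lem}

\begin{proof}
We have to compare $1+(q^g-1)w_r$ with $q^{m-rd}$. Let $j=\lfloor m/h\rfloor$. For $r\le j+1$, induction gives $w_r=(q^{gr}-1)/(q^g-1)$. So the comparison is between $gr$ and $m-rd$, that is, between $rh$ and $m$. For $r\ge j+1$, we have
\[
1+(q^g-1)w_r\ge q^{g(j+1)}>q^{m-(j+1)d}\ge q^{m-rd}.
\]
In all cases $w_{r+1}-w_r=q^{\min(gr,\,m-dr)}$. Summing over $r$ gives $w_\rho=N(m)$.
\end{proof}

Suppose $0\le r\le\rho$. We say that a symbol is \emph{at stage $r$} if its position is at least $m-rd$ and its weight is at least $w_r$. It is \emph{critical} at that stage if both bounds are equalities.

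\begin{lem}\label{critical}
Start from a symbol at stage $r$ and apply moves until a terminal symbol is reached, using $\mL_0$ only on symbols of positive weight. Then the terminal symbol has weight at least $N(m)$. It has position $m-\rho d$ and weight $N(m)$ exactly when the first symbol is critical and the moves are, for $i=r,\dots,\rho-1$ in turn,
\[
\mL_d\ \text{ if }ih<m,\qquad \mL_d\text{ or }\mR_d\ \text{ if }ih=m,\qquad \mR_d\ \text{ if }ih>m.
\]
\end{lem}

\begin{proof}
A symbol at stage $i<\rho$ is not terminal. Let $n$ be its position and $w$ its weight. By $(*)$, a move with $s\ge1$ produces a symbol of position $n-s\ge n-d$ and weight at least $\min(1+q^gw,\,w+q^n)$. This symbol is at stage $i+1$. It can be critical only if $s=d$, $n=m-id$ and $w=w_i$. In that case the weights produced by $\mL_d$ and $\mR_d$ are exactly the two entries in \eqref{weights}. The move $\mL_0$ produces a symbol at stage $i$ which is not critical.

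So every sequence reaches stage $\rho$, where the weight is at least $N(m)$. A critical symbol at this stage is terminal, and any further move from a noncritical one makes the weight exceed $N(m)$. The lemma now follows from Lemma \ref{optimal}.
\end{proof}

\subsection{The leading term}
We say that a normalized element $\gamma$ is \emph{exceptional} if the first term of \eqref{expansion} is $[a]\pi^j$ with $a\in\FF_{q^\nu}$. Since $\gamma$ is normalized, we then have $a\notin\FF_q$, and so $\nu>1$.

\begin{prop}\label{order}
Let $\gamma$ be normalized. Put $m=v_D(\gamma)+1$ if $\gamma$ is exceptional, and $m=v_D(\gamma)$ otherwise. Then $\gamma$ lifts to $X\bmod t^n$ if and only if $n\le eN(m)$.
\end{prop}

\begin{proof}
A large power $\pi^M$ kills $\mathcal C(\mm)$, so all elements of $\pi^M\OO_D$ lift to $S$ by Lemma \ref{criterion}(3). We may therefore assume that \eqref{expansion} is a finite sum. We will choose a series $c$ reducing to $\gamma$ and expand $\Phi(c)$ into a signed sum $\omega$ of terminal symbols. We will show that they all have weight at least $N(m)$, and that $\omega\ne0$.

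This suffices. Indeed, $\omega$ then lies in $\mathcal C(J)$, so $\gamma$ lifts to $S/J$. Moreover, $\omega$ is a polynomial in $T$ of degree less than $q^h$. If $\gamma$ lifted to $S$, we would have $\omega=\Phi(\varepsilon)$ with $\varepsilon\in\mathcal C(\mm)$. Lemma \ref{criterion}(2) for $S/J$ would give $\varepsilon\in\mathcal C(J)$. Hence $\omega=-\varepsilon(T^{q^h})$, which would force $\omega=0$.

Let $\omega^*\in J$ be the coefficient of $\omega$ in position $m-\rho d$, and write $u=u_g$. We distinguish two cases.

\smallskip
\noindent\textbf{Case 1: $\gamma$ is not exceptional.}
Take $c=\sum_{n\ge m}a_nT^{q^n}$. The expansion starts from the symbols $\sym n{a_n}$. They are at stage $0$, and only $\sym m{a_m}$ is critical. By Lemma \ref{critical}, all terminal weights are at least $N(m)$. If $h\nmid m$, exactly one sequence of moves contributes to $\omega^*$, so $\omega^*\ne0$.

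If $m=jh$, exactly two sequences contribute. Both reach stage $j$ with coefficient $u^{w_j}a_m^{q^{gj}}$. There one applies $\mL_d$ and the other $\mR_d$, and afterwards both apply only $\mR_d$. Therefore
\[
\omega^*=\pm u^{N(m)}\bigl(a_m^{q^g}-a_m\bigr)^{q^{gj}}.
\]
This is nonzero, because $a_m$ does not lie in $\FF_{q^\nu}=\FF_{q^g}\cap\FF_{q^h}$.

\smallskip
\noindent\textbf{Case 2: $\gamma$ is exceptional.}
Now $m=jh+1$, $d\ge\nu\ge2$ and $\gamma=\pi^j[a]+\sum_{n\ge m}[a_n]\Pi^n$, where $a_m$ may be zero. Take
\[
c=\pi^j\cdot(aT)+\sum_{n\ge m}a_nT^{q^n}.
\]
Since $a^{q^g}=a$, the terms with $s=d$ in \eqref{moves} cancel, and
\[
\Phi(aT)=\sum_{s=1}^{d-1}\Bigl(\sym{-s}{u_{h-s}a^{q^{h-s}}}-\sym{-s}{u_{h-s}a}\Bigr).
\]
The moves $\mL_s$ commute with shifts of position. So by \eqref{pimove}, we obtain $\pi^j\cdot\Phi(aT)$ by adding $jh$ to the positions of these symbols and then applying all sequences of $j$ moves of type $\mL$. From there we expand as usual.

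The shifted symbols have position at least $m-d$ and weight at least $1$, so they are at stage $1$. The symbols $\sym n{a_n}$ with $n\ge m$ also reach stage $1$ after one move. By Lemma \ref{critical}, all terminal weights are at least $N(m)$. The only symbols that can be critical at stage $1$ are
\[
\sym{m-d}{u_{g+1}a^q},\qquad-\sym{m-d}{u_{g+1}a},\qquad\sym{m-d}{u\,a_m^{q^g}}.
\]
Since $h\nmid m$, Lemma \ref{critical} allows a single sequence of moves from stage $1$. It begins with $j$ moves $\mL_d$, so it occurs in our expansion for each of the three symbols. It sends a coefficient $b$ to $\pm u^{N(m)-q^{gj}}b^{q^{gj}}$, with a sign independent of $b$. Therefore
\[
\omega^*=\pm u^{N(m)}\Bigl(\frac{u_{g+1}}{u_g}(a^q-a)+a_m^{q^g}\Bigr)^{q^{gj}}.
\]
Here $a^q-a\in\FF_{q^h}^\times$ and $a_m\in\FF_{q^h}$. By $(*)$, the expression in parentheses is a unit. So $\omega^*\ne0$ in this case too.
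\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
Elements of $\OO$ always lift, and every other coset of $\OO$ contains a normalized element $\gamma$. The integer attached to $\gamma$ in Proposition \ref{order} is at least $m$ if and only if $\gamma\in\mathcal R_m$. Since $N$ is nondecreasing, the theorem follows from that proposition.
\end{proof}

\begin{cor}
The endomorphism ring of the universal deformation over $A_d/\mm_A^n$ is $\mathcal R_m$, where $m\ge0$ is the least integer with $n\le N(m)$. In particular, the kernel of the action of $\OO_D^\times$ on $A_d/\mm_A^n$ is $\mathcal R_m^\times$.
\end{cor}

\begin{proof}
The lines $u_i=c_it$ satisfy $(*)$ with $e=1$ for all $(c_i)$ in a dense open subset of $k^d$. A power series lies in $\mm_A^n$ if and only if its restriction to each of these lines is divisible by $t^n$. Apply this to the elements of $I_d(\gamma)$, and use Theorem \ref{curve} and \eqref{fixed}.
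\end{proof}

\end{document}
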